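\documentclass[reqno,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks]{hyperref}

\title{The optimal coupling constant for long-time existence\\ of Harmonic Ricci Flow on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\Div}{div}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Mass}{\mathbf{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial_t}
\newcommand{\ddt}{\frac{d}{dt}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

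\begin{document}
\maketitle

\begin{abstract}
We show that Harmonic Ricci Flow on a closed surface of any genus stays smooth for all time if the coupling constant is at least half the maximal sectional curvature of the target. The factor one half is optimal: below it, we construct solutions that become singular in finite time.
\end{abstract}

\section{Introduction and Results}

Harmonic Ricci Flow, introduced by M\"uller \cite{M12}, couples the Ricci Flow of a metric to the Harmonic Map Heat Flow of a map. A strong coupling is known to suppress the bubbling of the map. The purpose of this article is to determine how strong the coupling has to be when the domain is a surface.

Throughout, $M$ is a closed connected oriented surface of arbitrary genus and $N$ is a closed connected Riemannian manifold, isometrically embedded in $\R^n$. The maximum of the sectional curvatures of $N$ is denoted by $\kappa$. Given a smooth coupling function $\alpha:[0,\infty)\to(0,\infty)$, the volume preserving Harmonic Ricci Flow of metrics $g(t)$ and maps $\phi(t):M\to N$ is
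\begin{equation}\label{eq.RH}
\left\{\begin{aligned}
\pt g&=-2\Ric_g+2\alpha\, d\phi\otimes d\phi+\Big(\fint_M\tr_g(\Ric_g-\alpha\, d\phi\otimes d\phi)\, d\mu_g\Big)g,\\
\pt \phi&=\tau_g(\phi),
\end{aligned}\right.
\end{equation}
where $\tau_g(\phi)$ is the tension field. Initial data are always smooth.

Buzano and Rupflin \cite{BR} proved that all solutions are global if $M$ has positive genus and $\inf\alpha>2\kappa$. They show that the flow continues while the energy density is bounded, and they bound the energy density by the Bochner formula. In terms of the singular values $\lambda_1,\lambda_2$ of $d\phi$, the quartic terms in that formula are at most $-2\alpha(\lambda_1^4+\lambda_2^4)+4\kappa\lambda_1^2\lambda_2^2$, so their argument can be pushed to $\alpha\geq\kappa$ but stops there. Schiemanowski \cite{Sch} later gave an integral extension criterion, and pointed out that it was not known whether finite time singularities occur for small $\alpha$. Our main result lowers the threshold to $\kappa/2$ and also covers the sphere.

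\begin{thm}\label{thm:main}
Assume that either
\begin{enumerate}
\item[(i)] $\alpha(t)>\frac12\kappa$ for all $t$, or
\item[(ii)] $\alpha(t)\geq\frac12\kappa$ for all $t$ and $\alpha$ is piecewise monotone, for instance constant or real analytic.
\end{enumerate}
Then every solution of \eqref{eq.RH} extends smoothly to $M\times[0,\infty)$.
\end{thm}

A single target shows that the constant is optimal, whatever the genus of $M$.

\begin{thm}\label{thm:sharp}
Let $N=(\R/2\pi\mathbb{Z})\times S^2$ carry the metric $dw^2+(2-\cos w)^2g_{S^2}$, for which $\kappa=1$. For every $M$, every constant $\alpha\in(0,\frac12)$ and every $T>0$ there is a solution of \eqref{eq.RH} with unit area that becomes singular no later than time $T$.
\end{thm}

The threshold is really determined by the bubbles that $N$ admits. By a \emph{harmonic sphere} we mean a non-constant harmonic map from $S^2=\C\cup\{\infty\}$ to $N$. We write $E(\phi)=\frac12\int|d\phi|^2d\mu$ and set
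\[
E_N:=\inf\{E(\omega)\mid \omega \text{ a harmonic sphere}\}\in(0,\infty].
\]
If $E_N$ is finite, then $\kappa E_N\geq4\pi$. Theorem \ref{thm:main} is therefore a consequence of the following description of singularities.

\begin{thm}\label{thm:blow-up}
If a solution of \eqref{eq.RH} has maximal existence time $T<\infty$, then $\alpha(T)E_N\leq2\pi$. If moreover $\alpha$ is non-increasing on some interval $[t_0,T]$ with $t_0<T$, then $\alpha(T)E_N<2\pi$. In this case, suitable rescalings of the solution converge smoothly to a complete conformal metric $g_\infty$ on $\C$ and a harmonic sphere $\omega$ with
\begin{equation}\label{eq.limit}
\alpha(T)E(\omega)\leq\int_\C K_{g_\infty}\,d\mu_{g_\infty}<2\pi.
\end{equation}
\end{thm}

Here $K$ denotes the Gauss curvature. For non-degenerate targets the converse is true as well, so that the threshold of the individual target is known exactly.

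\begin{thm}\label{thm:iff}
Assume that $E_N$ is the area of an embedded minimal two-sphere $\Sigma\subset N$ without non-trivial normal Jacobi fields, and that the harmonic spheres of energy $E_N$ do not cover $N$. Then, for every $M$ and every constant $\alpha>0$, all solutions of \eqref{eq.RH} are smooth for all time if and only if $\alpha E_N\geq2\pi$.
\end{thm}

The sphere $\Sigma$ may be unstable and homotopically trivial. If $\dim N\geq5$, embeddedness and non-degeneracy are generic properties of minimal spheres that are not multiply covered, by theorems of Moore \cite{Mo1,Mo2}.

The number $\frac12$ can be seen in the cosmic strings of Comtet and Gibbons \cite{CG}. Together with the inverse stereographic projection onto the unit sphere, the metric $(1+|z|^2)^{-2\alpha}|dz|^2$ is a stationary solution of the unnormalised flow. It is asymptotic to a cone if $\alpha<\frac12$, asymptotic to a cylinder if $\alpha=\frac12$, and incomplete if $\alpha>\frac12$. For $\alpha\geq\frac12$ there is thus no room for this bubble in a non-collapsed surface.

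To measure collapsing we use the isoperimetric ratio that Hamilton \cite{H1} introduced for Ricci Flow on $S^2$. The flow preserves the area of $M$, and after a parabolic rescaling \emph{we assume from now on that this area is one}. We put
\[
\I(g):=\inf_\Omega\frac{L^2}{A(1-A)},
\]
where $\Omega\subset M$ runs through all smooth domains, not necessarily connected, of area $A\in(0,1)$ and boundary length $L$. The key step in the proof of Theorem \ref{thm:blow-up} is the following.

\begin{prop}\label{prop:key}
Let $(g,\phi)$ solve \eqref{eq.RH} on $[0,T)$, $T<\infty$. Assume that $\alpha$ is non-increasing on some interval $[t_0,T]$ with $t_0<T$, or that $\alpha(T)E_N>2\pi$. Then $\inf_{t<T}\I(g(t))>0$.
\end{prop}

The first case is a direct adaptation of Hamilton's argument. In the second case the maximum principle gives no lower curvature bound, and we have to show that a small disc with a bad isoperimetric ratio makes the flow lose energy quickly. The elliptic estimates for this are proved in Section \ref{sec.elliptic}, starting from an inequality of Serre \cite{Se}. Proposition \ref{prop:key} follows in Section \ref{sec.iso}, and Theorems \ref{thm:main} and \ref{thm:blow-up} in Section \ref{sec.blowup}.

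In Section \ref{sec.sing} we construct singular solutions by joining a bubble to a distant point of $N$ with a neck of very small energy. A smooth flow can neither keep this neck nor get rid of it. The idea of forcing singularities by a no-neck property comes from Harmonic Map Heat Flow, see Qing and Tian \cite{QT}, and warped product targets were used in that setting by Topping \cite{To}.

\begin{remark}
Two questions are not settled here. We do not know whether piecewise monotonicity can be dropped in the borderline case (ii) of Theorem \ref{thm:main}. Also, Theorem \ref{thm:iff} does not apply to homogeneous targets such as the round sphere, whose individual threshold might be smaller than $2\pi/E_N$.
\end{remark}

\section{Estimates for almost conformal, almost harmonic maps}\label{sec.elliptic}

For a map $\psi$ from a Riemannian surface to $\R^n$, with singular values $\lambda_1,\lambda_2$, we write
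\[
e(\psi)=\tfrac12|d\psi|^2,\qquad J(\psi)=\lambda_1\lambda_2,\qquad P(\psi)=d\psi\otimes d\psi-e(\psi)g,\qquad E(\psi;U)=\int_Ue(\psi)\,d\mu.
\]
Since $e-J=\frac12(\lambda_1-\lambda_2)^2$ and $|P|=|\lambda_1^2-\lambda_2^2|/\sqrt2$, we have
\begin{equation}\label{eq.eJP}
J\leq e\leq J+|P|.
\end{equation}
If $\psi$ takes values in $N$, then $\Delta\psi=\tau(\psi)+Q(\psi)$, where $Q(\psi)=\tr \mathrm{II}_\psi(d\psi,d\psi)$ involves the second fundamental form of $N$ and satisfies $|Q(\psi)|\leq Ce(\psi)$. The measures $e\,d\mu$, $|P|\,d\mu$ and $|\tau|\,d\mu$ depend only on the conformal class of the metric.

We write $f_\pm=\max\{\pm f,0\}$, and $|U|$ for the area of $U$. Further, $\D_r=\{|z|<r\}\subset\C$ and $\D=\D_1$. Balls in $\R^n$ are denoted by $\B_r(q)$, and geodesic balls in a surface by $B_r(x)$.

\subsection{An estimate for the Jacobian}

\begin{lemma}\label{lem:jac}
There is a constant $C=C(n)$ such that every smooth compactly supported map $\psi$ from a Riemannian surface without boundary to $\R^n$ satisfies
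\[
\int J(\psi)\,d\mu\leq C\Big(\int|\Delta\psi|\,d\mu\Big)^2.
\]
\end{lemma}

\begin{proof}
As $J\leq\sum_{j<k}|d\psi^j\wedge d\psi^k|$, we may assume $n=2$. By Serre's inequality \cite[Theorem 2.3]{Se}, a smooth compactly supported field $H$ of positive semi-definite symmetric $2\times2$ matrices on $\R^2$ satisfies
\begin{equation}\label{eq.serre}
\int_{\R^2}\det H\leq\frac1{4\pi}\Big(\int_{\R^2}|\Div H|\Big)^2.
\end{equation}
Consider the positive semi-definite matrix-valued measure $H^{jk}=\psi_*(\langle d\psi^j,d\psi^k\rangle\,d\mu)$. For a test function $f$ on $\R^2$,
\[
\sum_k\int\partial_kf\,dH^{jk}=\int\langle d\psi^j,d(f\circ\psi)\rangle\,d\mu=-\int (f\circ\psi)\,\Delta\psi^j\,d\mu .
\]
Thus $\Div H$ has mass at most $\|\Delta\psi\|_{L^1}$, and the same holds for the mollifications $H_\eps$ of $H$.

Let $m(y)$ be the number of preimages of $y$ in $\{J>0\}$. By the area formula, the part of $H$ coming from $\{J>0\}$ has a density, which at $y$ is a sum of $m(y)$ positive matrices of determinant one. By Minkowski's determinant inequality this density has determinant at least $m(y)^2$. Hence $\liminf_{\eps\to0}\det H_\eps\geq m^2\geq m$ almost everywhere. Since $\int m=\int J\,d\mu$, the claim follows from \eqref{eq.serre} and Fatou's lemma.
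\end{proof}

\subsection{Extraction of a bubble}

Lemma \ref{lem:jac} replaces the usual $\eps$-regularity when the tension is only small in $L^1$. We combine it with a concentration-compactness argument in the style of Lions \cite{Li}.

\begin{lemma}\label{lem:bubble}
Let $\phi_i:\overline\D\to N$ be smooth maps with bounded energy such that
\[
\int_\D\big(|\tau(\phi_i)|+|P(\phi_i)|\big)\to0\qquad\text{and}\qquad\inf_iE(\phi_i;\D_{\rho_i})>0
\]
for some $\rho_i\to0$. Then, along a subsequence, there are $z_i\in\D$ and $r_i>0$ such that the maps $\psi_i(z)=\phi_i(z_i+r_iz)$ are defined on discs exhausting $\C$ and converge to a harmonic sphere strongly in $W^{1,2}_{loc}(\C)$.
\end{lemma}

\begin{proof}
Fix $0<\eta\leq\inf_iE(\phi_i;\D_{\rho_i})$, small in terms of $N$ as required below. Among the Euclidean discs in $\D$ on which $\phi_i$ has energy at least $\eta$, choose one whose centre $z_i$ and radius $r_i$ minimise $r_i/(1-|z_i|)$. This ratio is at most $\rho_i$, so the domains of $\psi_i$ exhaust $\C$. We have $E(\psi_i;\D)\geq\eta$. By minimality, $\psi_i$ has energy less than $\eta$ on any fixed disc of radius $\frac12$ once $i$ is large.

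The maps $\psi_i$ are bounded in $W^{1,2}_{loc}$ and their Laplacians are bounded in $L^1$. Along a subsequence they thus converge to a map $\psi:\C\to N$ of finite energy weakly in $W^{1,2}_{loc}$, strongly in $W^{1,1}_{loc}$, and almost everywhere together with their gradients. Put $w_i=\psi_i-\psi$. Then $|dw_i|\rightharpoonup0$ in $L^2_{loc}$, so $|d\psi||dw_i|\to0$ in $L^1_{loc}$. Moreover $P(\psi)=0$ by Fatou's lemma. Writing $o(1)$ for terms that tend to zero in $L^1_{loc}$, we obtain
\begin{equation}\label{eq.split}
e(\psi_i)=e(\psi)+e(w_i)+o(1),\qquad P(w_i)=o(1),\qquad|Q(\psi_i)-Q(\psi)|\leq Ce(w_i)+o(1).
\end{equation}
We may assume that $e(w_i)$ converges weakly to a measure $\nu$. Every open disc of radius $\frac12$ then has $\nu$-measure at most $\eta$.

Let $\zeta\geq0$ be smooth and compactly supported in such a disc. By \eqref{eq.split} and the convergence in $W^{1,1}_{loc}$,
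\[
\limsup_{i\to\infty}\,\limsup_{j\to\infty}\int\big|\Delta\big(\zeta(\psi_i-\psi_j)\big)\big|\leq C\int\zeta\,d\nu .
\]
We apply Lemma \ref{lem:jac} to $\zeta(\psi_i-\psi_j)$ and let $j\to\infty$, using Fatou's lemma. Together with \eqref{eq.eJP} and \eqref{eq.split} this gives
\[
\int\zeta^2d\nu=\lim_{i\to\infty}\int e(\zeta w_i)=\lim_{i\to\infty}\int J(\zeta w_i)\leq C\Big(\int\zeta\,d\nu\Big)^2\leq C\eta\int\zeta^2d\nu ,
\]
with $C=C(N)$. If $C\eta<1$, then $\nu=0$ and the convergence is strong. In particular $\psi$ is non-constant and weakly harmonic. It is smooth by \cite{He} and extends to a harmonic sphere by \cite{SU}.
\end{proof}

\subsection{Isoperimetric inequalities for discs}

Let $\delta(z,w)=|z-w|/|1-\bar wz|$ for $z,w\in\D$. The sets $\D_\rho(z)=\{w\mid\delta(z,w)<\rho\}$ are the images of $\D_\rho$ under the conformal automorphisms of $\D$. The next lemma localises Huber's isoperimetric inequality \cite{Hu1}, using Jensen's inequality as in Brezis and Merle \cite{BM}.

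\begin{lemma}\label{lem:huber}
Let $\gamma\in(0,1)$, $\rho\in(0,\frac12]$ and $m_0<\infty$. Let $g=e^{2u}|dz|^2$ be a smooth metric on $\overline\D$ with area $A$ and boundary length $L$. If the measure $m=K_+d\mu$ satisfies $m(\D)\leq m_0$ and $m(\D_\rho(z))\leq2\pi\gamma$ for all $z\in\D$, then $A\leq C(\gamma,\rho,m_0)L^2$.
\end{lemma}

\begin{proof}
Let $h$ be the harmonic function with the boundary values of $u$. By Green's formula,
\[
2u(z)\leq2h(z)+\frac{m_0}{\pi}\log\frac1\rho+\int_{\D_\rho(z)}\log\big(\delta(z,w)^{-2\gamma}\big)\frac{dm(w)}{2\pi\gamma}.
\]
The measure in the last integral has mass at most one. Jensen's inequality and Fubini's theorem therefore give
\[
A\leq C\int_\D e^{2h}+C\int_\D\Big(\int_{\D_\rho(w)}e^{2h}\,\delta(\cdot,w)^{-2\gamma}\Big)dm(w).
\]
The first integral is at most $L^2/4\pi$ by Carleman's inequality \cite{Ca}. To estimate the inner integral in the second term, pull back the flat metric $e^{2h}|dz|^2$ by an automorphism of $\D$ sending $0$ to $w$. The result is $e^{2\tilde h}|dz|^2$ with $\tilde h$ harmonic and $\int_{\partial\D}e^{\tilde h}=L$. Since $e^{\tilde h}$ is subharmonic, Poisson's formula gives $e^{\tilde h}\leq L$ on $\D_{1/2}$. The inner integral is thus $\int_{\D_\rho}e^{2\tilde h}|z|^{-2\gamma}\leq CL^2$.
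\end{proof}

\begin{cor}\label{cor:disc}
For all $E_1<E_N$ and $\bar\alpha>0$ there is $\eps_1>0$ with the following property. Let $(\Omega,g)$ be a smooth closed disc with area $A$ and boundary length $L$, let $\phi:\Omega\to N$ be smooth, and let $0<\alpha\leq\bar\alpha$. If
\[
E(\phi;\Omega)\leq E_1,\qquad\int_\Omega\big(K-\alpha e(\phi)\big)_+d\mu\leq\frac\pi2,\qquad\int_\Omega\big(|\tau(\phi)|+|P(\phi)|\big)d\mu\leq\eps_1,
\]
then $L^2\geq\eps_1A$.
\end{cor}

\begin{proof}
There is $\rho\in(0,\frac12]$ such that each smooth map $\overline\D\to N$ with energy at most $E_1$ and $\int(|\tau|+|P|)\leq\rho$ has energy at most $\pi/(2\bar\alpha)$ on $\D_\rho$. Otherwise Lemma \ref{lem:bubble} would produce a harmonic sphere of energy at most $E_1<E_N$.

Take $\eps_1\leq\rho$ and identify $\Omega$ conformally with $\overline\D$. By conformal invariance, $\alpha E(\phi;\D_\rho(z))\leq\pi/2$ for every $z$, and hence $\int_{\D_\rho(z)}K_+d\mu\leq\pi$. Now apply Lemma \ref{lem:huber} with $\gamma=\frac12$ and $m_0=\bar\alpha E_1+\frac\pi2$, and decrease $\eps_1$ if necessary.
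\end{proof}

\section{Evolution of the isoperimetric ratio}\label{sec.iso}

Let $(g,\phi)$ solve \eqref{eq.RH} on $[0,T)$, $T<\infty$. We abbreviate $e=e(\phi)$, $P=P(\phi)$, $\tau=\tau_g(\phi)$ and $E(t)=E(\phi(t))$, and set
\[
S=2K-2\alpha e,\qquad\sigma(t)=\int_MS\,d\mu=4\pi\chi(M)-2\alpha E(t),\qquad D(t)=\int_M\big(|\tau|^2+|P|^2\big)d\mu.
\]
The first equation of \eqref{eq.RH} reads $\pt g=(\sigma-S)g+2\alpha P$, so that $\pt d\mu=(\sigma-S)d\mu$. The standard variation formulas and the identity $\Div P=\langle\tau,d\phi\rangle$ give (compare \cite{M12,BR})
\begin{align}
\ddt E&=-\int_M\big(|\tau|^2+\alpha|P|^2\big)d\mu,\label{eq.energy}\\
\pt S&=\Delta S+S(S-\sigma)+2\alpha|\tau|^2+2\alpha^2|P|^2-2\dot\alpha e.\label{eq.S}
\end{align}
In particular, with $\bar\alpha=\max_{[0,T]}\alpha$,
\begin{equation}\label{eq.Dint}
\int_0^TD\,dt<\infty\qquad\text{and}\qquad|\sigma|\leq\Lambda:=4\pi|\chi(M)|+2\bar\alpha E(0).
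\end{equation}
Since $d\phi\otimes d\phi\geq0$, the length $L$ of a fixed curve $\Gamma$ satisfies
\begin{equation}\label{eq.length}
\pt L\geq-\int_\Gamma K\,ds+\tfrac12\sigma L .
\end{equation}

\subsection{Lower bounds for $S$ and for the systole}

\begin{lemma}\label{lem:S}
If $b>\Lambda$ and $S\geq-b$ at time $t_0$, then for all $t\in[t_0,T)$
\[
\int_M(S+b)_-\,d\mu_{g(t)}\leq2E(0)\int_{t_0}^t\dot\alpha_+ .
\]
\end{lemma}

\begin{proof}
Let $f=-(S+b)$. By \eqref{eq.S}, we have $\pt(f\,d\mu)\leq(\Delta f-b(\sigma-S)+2\dot\alpha e)\,d\mu$. On $\{f>0\}$ we have $\sigma-S>0$, and $\int_{\{f>0\}}\Delta f\,d\mu\leq0$. Hence $\ddt\int f_+d\mu\leq2\dot\alpha_+E(0)$ for almost every $t$.
\end{proof}

Let $\sys(g)$ be the length of the shortest non-contractible closed curve, with $\sys=\infty$ if $M$ is a sphere. Both $\log\sys(g(t))$ (when finite) and $\log\I(g(t))$ are infima of smooth functions of $t$ with locally uniformly bounded derivatives. They are therefore locally Lipschitz. At a time of differentiability, their derivative equals that of any function attaining the infimum.

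The next lemma is the analogue of an observation of Ilmanen and Knopf \cite{IK}.

\begin{lemma}\label{lem:sys}
We have $\sys(g(t))\geq e^{-\Lambda t/2}\sys(g(0))$.
\end{lemma}

\begin{proof}
A shortest non-contractible curve $\Gamma$ is a closed geodesic, and it has a unit normal because $M$ is oriented. The second variation in this direction gives $\int_\Gamma K\,ds\leq0$. The claim now follows from \eqref{eq.length}.
\end{proof}

\subsection{Minimising domains}

We recall the following facts, see \cite{Ri}. On a closed surface, for each value of the area there is a smooth domain of least boundary length. This length depends continuously on $A$ and is asymptotic to $\sqrt{4\pi A}$ as $A\to0$. Hence $0<\I\leq4\pi$, and if $\I<4\pi$ the infimum is attained. Passing to the complement if necessary, we always choose a minimiser with $A\leq\frac12$.

Suppose that every boundary curve $\Gamma_j$ of a domain $\Omega$ separates $M$, and let $A_j$ be the area on one side of $\Gamma_j$. Then
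\begin{equation}\label{eq.subadd}
A(1-A)\leq\sum_jA_j(1-A_j).
\end{equation}
Indeed, $2A(1-A)$ is the measure of the set of pairs of points of which exactly one lies in $\Omega$. A generic path joining such a pair crosses some $\Gamma_j$ an odd number of times, so the pair is separated by $\Gamma_j$.

\begin{lemma}\label{lem:iso}
Let $t$ be a time at which $\I=\I(g(t))<4\pi$, and let $\Omega$ be a minimiser.
\begin{enumerate}
\item[(a)] The geodesic curvature $k$ of $\partial\Omega$ satisfies $\int_{\partial\Omega}k\,ds\geq0$.
\item[(b)] If $\I<\sys^2$, then $\partial\Omega$ is connected.
\item[(c)] If $\I$ is differentiable at $t$, then $\ddt\log\I\geq-8\pi-\Lambda-\big(\fint_\Omega S\,d\mu\big)_-$.
\end{enumerate}
\end{lemma}

\begin{proof}
Move $\partial\Omega$ outwards by a distance $r$. Then $A'=L$, $L'=\int k\,ds$ and $L''=-\int K\,ds$. The function $L^2-\I A(1-A)$ of $r$ is non-negative and vanishes at $r=0$, and its derivative is $L\,(2L'-\I(1-2A))$. The first and second order conditions at $r=0$ are thus
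\begin{equation}\label{eq.variations}
2\int_{\partial\Omega}k\,ds=\I(1-2A),\qquad\int_{\partial\Omega}K\,ds\leq\I L .
\end{equation}
This proves (a).

If $\I<\sys^2$, then $L<\sys$, so all boundary curves are contractible and hence separating. Let $L_j$ be their lengths. By \eqref{eq.subadd} and the definition of $\I$,
\[
\Big(\sum_jL_j\Big)^2=\I A(1-A)\leq\sum_jL_j^2,
\]
so there is only one curve. This proves (b).

Finally keep $\Omega$ fixed and let time vary. By \eqref{eq.length} and \eqref{eq.variations} we have $\pt\log L^2\geq-2\I+\sigma$, while $\pt A=\sigma A-\int_\Omega S\,d\mu$. Therefore
\[
\ddt\log\I\geq-2\I+\frac{A}{1-A}\,\sigma+\frac{1-2A}{1-A}\fint_\Omega S\,d\mu .
\]
Both fractions lie in $[0,1]$, and (c) follows.
\end{proof}

Wherever $\I$ is differentiable and equal to its upper bound $4\pi$, its derivative vanishes. Lemmas \ref{lem:S} and \ref{lem:iso} thus have the following consequence.

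\begin{cor}\label{cor:monotone}
Assume that $\alpha$ is non-increasing on $[t_0,T]$ and that $S\geq-b$ at time $t_0$, where $b>\Lambda$. Then for all $t\in[t_0,T)$
\[
S\geq-b\qquad\text{and}\qquad\I(g(t))\geq e^{-(8\pi+2b)(t-t_0)}\,\I(g(t_0)).
\]
\end{cor}

\subsection{General coupling functions}

\begin{proof}[Proof of Proposition \ref{prop:key}]
By Corollary \ref{cor:monotone}, only the case $\alpha(T)E_N>2\pi$ remains. Choose $E_1<E_N$, $\eps\in(0,\pi)$ and $t_0<T$ such that
\begin{equation}\label{eq.choice}
4\pi+\eps\leq2\alpha(t)E_1\quad\text{for }t\in[t_0,T],\qquad 2E(0)\int_{t_0}^T\dot\alpha_+\leq\frac\eps2 .
\end{equation}
By Lemma \ref{lem:S} there is $b>0$ such that
\begin{equation}\label{eq.Sminus}
\int_US_-\,d\mu\leq\frac\eps2+b|U|\qquad\text{for all measurable }U\subset M\text{ and }t\in[t_0,T).
\end{equation}
Let $\eps_1$ be given by Corollary \ref{cor:disc} and put $c=\min\{\eps_1,\pi,\inf_{t<T}\sys(g(t))^2\}$. This number is positive by Lemma \ref{lem:sys}. We claim that if $\I<c$ at some time $t\geq t_0$, then a minimiser $\Omega$ satisfies
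\begin{equation}\label{eq.claim}
\fint_\Omega S\,d\mu\geq-2b-2\eps\,\eps_1^{-2}D(t).
\end{equation}

If $A\geq\eps/(2b)$, this follows from \eqref{eq.Sminus}. We may therefore assume that $A<\eps/(2b)$ and $\int_\Omega S\,d\mu<0$. Then
\begin{equation}\label{eq.Splus}
\int_\Omega S_+\,d\mu\leq\int_\Omega S_-\,d\mu\leq\eps .
\end{equation}
The Gauss--Bonnet formula and Lemma \ref{lem:iso}(a) give
\[
0\leq2\alpha E(\phi;\Omega)=4\pi\chi(\Omega)-2\int_{\partial\Omega}k\,ds-\int_\Omega S\,d\mu\leq4\pi\chi(\Omega)+\eps .
\]
Thus $\chi(\Omega)\geq0$. As $\partial\Omega$ is connected by Lemma \ref{lem:iso}(b), $\Omega$ is a disc. By \eqref{eq.choice} it follows that $E(\phi;\Omega)\leq E_1$.

In view of \eqref{eq.Splus}, the first two hypotheses of Corollary \ref{cor:disc} hold. Its conclusion fails, because $L^2\leq\I A<\eps_1A$. Hence
\[
\eps_1<\int_\Omega\big(|\tau|+|P|\big)d\mu\leq\big(2A\,D(t)\big)^{1/2}.
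\]
Since $\fint_\Omega S\,d\mu\geq-\eps/A$, this proves \eqref{eq.claim}.

By Lemma \ref{lem:iso}(c) we conclude that $\ddt\log\min\{\I,c\}\geq-C(1+D)$ almost everywhere on $[t_0,T)$. The right hand side is integrable by \eqref{eq.Dint}.
\end{proof}

\section{Blow-up analysis and long-time existence}\label{sec.blowup}

We use the following standard properties of the flow, see \cite[Sections 4 and 6]{M12} and \cite[Section 5]{BR}. By DeTurck's trick, solutions exist for a short time, are unique, and depend continuously on the initial data. A bound on $|K|+e$ on a time interval gives bounds on all covariant derivatives of $K$ and $d\phi$ away from the initial time. These derivative estimates only differentiate \eqref{eq.RH} in space, so they involve bounds on $\alpha$ and $\sigma$ but not on their time derivatives. In particular, $|K|+e$ is unbounded if the maximal existence time is finite.

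\begin{proof}[Proof of Theorem \ref{thm:blow-up}]
Assume that one of the two hypotheses of Proposition \ref{prop:key} holds. We will construct a limit satisfying \eqref{eq.limit}. This shows $\alpha(T)E_N<2\pi$, which rules out the second hypothesis and so proves all assertions.

By Proposition \ref{prop:key} we have $\I\geq c>0$ on $[0,T)$. Hence $\frac{d}{dr}|B_r|\geq(c|B_r|/2)^{1/2}$ for almost every $r$ with $|B_r|\leq\frac12$, and
\begin{equation}\label{eq.noncollapse}
|B_r(x)|\geq\min\{cr^2/8,\tfrac12\}\qquad\text{for all }x\in M,\ r>0,\ t<T.
\end{equation}
Choose $x_i\in M$ and $t_i\to T$ with $\Theta_i:=(|K|+e)(x_i,t_i)=\max_{M\times[0,t_i]}(|K|+e)\to\infty$, and set
\[
g_i(s)=\Theta_i\,g(t_i+s/\Theta_i),\qquad\phi_i(s)=\phi(t_i+s/\Theta_i),\qquad s\in[-\Theta_it_i,0].
\]
These flows satisfy $|K|+e\leq1$, and by \eqref{eq.noncollapse} their injectivity radii are bounded below. Their coupling functions tend to $\alpha(T)$ locally uniformly, and their normalising terms $\sigma/\Theta_i$ tend to zero. By the derivative estimates and Hamilton's compactness argument \cite{H2}, a subsequence converges, with base points $x_i$, to a complete non-compact solution $(M_\infty,g_\infty(s),\omega(s))_{s\leq0}$ of the unnormalised flow with constant coupling $\alpha(T)$. The limit satisfies $|K|+e\leq1$, with equality at the base point at time $0$, and
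\begin{equation}\label{eq.growth}
|B_r(x)|\geq cr^2/8\qquad\text{for all }x\in M_\infty,\ r>0,\ s\leq0.
\end{equation}

The integral $\int D\,dt$ is invariant under parabolic rescaling. By \eqref{eq.Dint}, the map $\omega$ is therefore harmonic, and hence independent of $s$. The integral in Lemma \ref{lem:S} is invariant as well, with $b$ replaced by $b/\Theta_i$. Thus the limit satisfies $\int S_-d\mu\leq2E(0)\int_{t_0}^T\dot\alpha_+$ for every $t_0<T$. Letting $t_0\to T$, we find
\begin{equation}\label{eq.Kgeq}
K_{g_\infty}\geq\alpha(T)\,e(\omega)\geq0 .
\end{equation}

A complete non-compact oriented surface with $K\geq0$ is either a flat cylinder or conformal to $\C$, and in the second case $\int K\,d\mu=2\pi-2\lim_{r\to\infty}r^{-2}|B_r|$, see \cite{Hu2,SST}. By \eqref{eq.growth}, the surface $(M_\infty,g_\infty(0))$ is thus conformal to $\C$ and has total curvature less than $2\pi$. Integrating \eqref{eq.Kgeq} gives \eqref{eq.limit}. In particular $\omega$ has finite energy and extends harmonically to $S^2$ by \cite{SU}.

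If $\omega$ were constant, then $g_\infty$ would be a complete, non-flat, non-collapsed ancient Ricci Flow with bounded non-negative curvature. Such a flow has vanishing asymptotic volume ratio by Perelman \cite[11.4]{Pe}, contrary to \eqref{eq.growth}. Hence $\omega$ is a harmonic sphere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that the maximal existence time $T$ is finite. By Theorem \ref{thm:blow-up}, harmonic spheres exist. Each harmonic sphere $\omega$ is a branched minimal immersion of area $E(\omega)$. Its induced curvature is at most $\kappa$ by the Gauss equation, and has integral at least $4\pi$ by the Gauss--Bonnet formula. Hence $\kappa E_N\geq4\pi$.

In case (i) this gives $\alpha(T)E_N>2\pi$, contradicting Theorem \ref{thm:blow-up}. The same applies in case (ii) unless $\alpha(T)=\frac12\kappa$. But then $\alpha$ attains its minimum at $T$, so being piecewise monotone it is non-increasing on some interval $[t_0,T]$. Now $\alpha(T)E_N\geq2\pi$ contradicts the second part of Theorem \ref{thm:blow-up}.
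\end{proof}

\section{Construction of singular solutions}\label{sec.sing}

In this section $\alpha$ is constant.

\subsection{A no-neck estimate}

\begin{lemma}\label{lem:noneck}
For all $c,\rho>0$ there is $\eps>0$ with the following property. Let $g$ be a metric of unit area with $\I(g)\geq c$, let $\phi:M\to N$ be smooth with $\int(|\tau|^2+|P|^2)d\mu\leq1$, and let $q\in\phi(M)$. Then $U=\phi^{-1}(\B_\rho(q))$ satisfies
\[
|U|^{1/2}+E(\phi;U)\geq\eps .
\]
\end{lemma}

\begin{proof}
We use a De Giorgi iteration. Put
\[
\rho_j=\tfrac\rho2(1+2^{-j}),\qquad U_j=\phi^{-1}(\B_{\rho_j}(q)),\qquad y_j=|U_j|^{1/2}+E(\phi;U_j),
\]
and suppose that $y_0<\eps\leq\frac12$. Let $\zeta_j:\R^n\to[0,1]$ be supported in $\B_{\rho_j}(q)$ and equal to one on $\B_{\rho_{j+1}}(q)$, with $|\nabla\zeta_j|\leq C2^j$ and $|\nabla^2\zeta_j|\leq C4^j$.

For $s\in(0,1)$, the area of $\{\zeta_j\circ\phi>s\}$ lies between $|U_{j+1}|$ and $\frac12$. The bound on $\I$ and the coarea formula give
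\[
|U_{j+1}|^{1/2}\leq C\int_M|d(\zeta_j\circ\phi)|\,d\mu\leq C2^j|U_j|^{1/2}E(\phi;U_j)^{1/2}\leq C2^jy_j^{3/2}.
\]
The map $\psi_j=(\zeta_j\circ\phi)(\phi-q)$ equals $\phi-q$ on $U_{j+1}$ and satisfies
\[
\int_M|\Delta\psi_j|\,d\mu\leq C4^j\int_{U_j}(|\tau|+e)\,d\mu\leq C4^jy_j .
\]
By \eqref{eq.eJP} and Lemma \ref{lem:jac},
\[
E(\phi;U_{j+1})\leq\int_{U_{j+1}}|P|\,d\mu+\int_MJ(\psi_j)\,d\mu\leq|U_{j+1}|^{1/2}+C16^jy_j^2 .
\]
Altogether $y_{j+1}\leq C16^jy_j^{3/2}$, with $C=C(c,\rho,N)$. If $256\,C\eps^{1/2}\leq1$, then $y_j\leq256^{-j}\eps$ by induction. The non-empty open set $\phi^{-1}(\B_{\rho/2}(q))$ would then have area zero, which is absurd.
\end{proof}

\subsection{Initial data with a thin neck}

Let $\Xi$ be a closed ball in $\R^k$, where $k=0$ is allowed. Let $(\omega_\xi)_{\xi\in\Xi}$ be a continuous family in $C^\infty(S^2,N)$ with $\alpha\max_\xi E(\omega_\xi)<2\pi$, and let $p\in N$.

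\begin{lemma}\label{lem:data}
There are $b,c>0$ and, for all large $i$, initial data $(g_{i,\xi},\phi_{i,\xi})$ of unit area on $M$, depending continuously on $\xi$ in $C^\infty$, such that
\begin{enumerate}
\item[(a)] $S\geq-b$, $\I\geq c$ and $\sys\geq c$;
\item[(b)] $E(\phi_{i,\xi})\to E(\omega_\xi)$ and $\int_M|\phi_{i,\xi}-p|^2d\mu_{g_{i,\xi}}\to0$ as $i\to\infty$, uniformly in $\xi$;
\item[(c)] $\int_M\phi_{i,\xi}^*\theta=\int_{S^2}\omega_\xi^*\theta$ for every two-form $\theta$ on $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first define the maps. Let $\zeta$ be a smooth function with $\zeta=0$ on $[0,\frac12]$ and $\zeta=1$ on $[1,\infty)$. In the coordinate $v=1/z$, define $f_i:S^2\to S^2$ by $v\mapsto\zeta(i|v|)v$. These maps have degree one and are uniformly Lipschitz. They equal the identity for $|z|\leq i$ and $\infty$ for $|z|\geq2i$.

Choose a continuous family of smooth paths $\beta_\xi:\R\to N$ with $\beta_\xi=\omega_\xi(\infty)$ on $(-\infty,1]$ and $\beta_\xi=p$ on $[2,\infty)$. Consider the smooth map $\C\to N$ given by
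\[
\omega_\xi(f_i(z))\quad\text{for }|z|\leq2i,\qquad\beta_\xi\Big(\frac1i\log\frac{|z|}{2i}\Big)\quad\text{for }|z|\geq2i .
\]
It has energy $E(\omega_\xi)+O(1/i)$ and equals $p$ outside a large disc. Fix a metric $h$ of unit area on $M$ and an oriented conformal chart. We shrink the large disc into the disc of radius $1/i$ in this chart and extend the map by $p$ to obtain $\phi=\phi_{i,\xi}$. Property (c) holds because $f_i$ has degree one and the map has rank at most one where $|z|\geq2i$.

Next we define the metrics. Fix $\gamma<1$ such that the measure $m=\alpha\,e_h(\phi)\,d\mu_h$ has mass at most $2\pi\gamma$ for all large $i$ and all $\xi$. Let $G$ be the Green function of $(M,h)$, so that $G+\frac1{2\pi}\log d_h$ is bounded. Put
\[
u(x)=\int_MG(x,y)\,dm(y),\qquad g=e^{2u}h .
\]
All constants below are independent of $i$ and $\xi$. We have $u\geq-C$, which bounds the systole from below. Moreover
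\begin{equation}\label{eq.curvdata}
K_g\,d\mu_g=m+\big(K_h-\alpha E(\phi)\big)d\mu_h,
\end{equation}
so $S=2e^{-2u}(K_h-\alpha E(\phi))$ is bounded. Jensen's inequality gives $e^{2u}\leq C+C\int d_h(\cdot,y)^{-2\gamma}dm(y)$. Hence $|U|_g\leq C|U|_h^{1-\gamma}$ for every measurable set $U$. In particular, the area of $(M,g)$ is bounded above and below, and $|\{\phi\neq p\}|_g\to0$.

To bound the isoperimetric ratio, fix $\gamma'\in(\gamma,1)$. Since $u\geq-C$, a simple closed curve of small $g$-length bounds a disc of small $h$-area. By \eqref{eq.curvdata} there is thus $\ell>0$ such that every simple closed curve of length $L\leq\ell$ bounds a disc with $\int K_+d\mu_g\leq2\pi\gamma'$. By Lemma \ref{lem:huber}, this disc has area at most $CL^2$.

Let $g_{i,\xi}$ be the multiple of $g$ with unit area. The above bounds persist, with different constants. For domains with short boundary, \eqref{eq.subadd} now gives $A(1-A)\leq CL^2$. For all other domains this inequality is trivial. This completes the proof of (a) and (b).
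\end{proof}

We next show that if these solutions stay smooth and lose little energy, then a definite amount of energy has to move to $p$.

\begin{lemma}\label{lem:goodtime}
Let $T>0$ and $\xi_i\in\Xi$. Assume that the solutions $(g_i,\phi_i)$ starting at $(g_{i,\xi_i},\phi_{i,\xi_i})$ are smooth on $[0,T]$, and that $E(\phi_i(0))$ and $E(\phi_i(T))$ have the same positive limit. Then there are times $t_i\in[0,T]$ at which the bounds of Lemma \ref{lem:data}(a) hold with constants independent of $i$, at which $D\to0$ and $\int|\phi_i-p|^2d\mu\to0$, and at which
\begin{equation}\label{eq.atp}
\liminf_{i\to\infty}E\big(\phi_i;\phi_i^{-1}(\B_\rho(p))\big)>0\qquad\text{for every }\rho>0 .
\end{equation}
\end{lemma}

\begin{proof}
The energies are bounded, so we may assume that $b>\Lambda$ for all $i$. By Corollary \ref{cor:monotone} and Lemma \ref{lem:sys}, the bounds of Lemma \ref{lem:data}(a) hold on $[0,T]$ with a smaller $c$. By \eqref{eq.energy} we have $\int_0^TD\,dt\to0$, so we can choose $t_i$ with $D(t_i)\to0$. Since $\pt d\mu\leq2b\,d\mu$,
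\[
\ddt\int_M|\phi_i-p|^2d\mu\leq(1+2b)\int_M|\phi_i-p|^2d\mu+D .
\]
Gr\"onwall's lemma shows that $\int|\phi_i-p|^2d\mu\to0$ uniformly on $[0,T]$.

Suppose that, at the times $t_i$ and along a subsequence, the energy on $\phi_i^{-1}(\B_{3\rho}(p))$ tends to zero for some $\rho>0$. The total energy does not, so for large $i$ the image of $\phi_i$ leaves $\B_{3\rho}(p)$. It also meets $\B_\rho(p)$, and being connected it contains a point $q_i$ with $|q_i-p|=2\rho$. As $\B_\rho(q_i)\subset\B_{3\rho}(p)\setminus\B_\rho(p)$, both the area and the energy of $\phi_i^{-1}(\B_\rho(q_i))$ tend to zero. This contradicts Lemma \ref{lem:noneck}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $f(w)=2-\cos w\geq1$. At each point, the sectional curvatures of $N$ lie between $-f''/f\leq\frac13$ and $(1-f'^2)/f^2\leq1$. The latter value is attained and equals one at $w=0$, so $\kappa=1$.

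Let $\omega$ be the inclusion of $\{0\}\times S^2$, so that $\alpha E(\omega)=4\pi\alpha<2\pi$. Apply Lemma \ref{lem:data} to this single map and a point $p\in\{\pi\}\times S^2$. Suppose that all the resulting solutions $(g_i,\phi_i)$ are smooth on $[0,T]$.

The area form of $S^2$ pulls back to a closed form $\theta$ on $N$ with $|\theta|=f^{-2}$. By Lemma \ref{lem:data}(c) and homotopy invariance, $\int_M\phi_i(t)^*\theta=4\pi$ for all $t\in[0,T]$. Hence
\[
0\leq\int_M\big(1-f^{-2}\circ\phi_i(t)\big)\,e(\phi_i(t))\,d\mu\leq E(\phi_i(t))-4\pi\leq E(\phi_i(0))-4\pi\to0 .
\]
This shows that Lemma \ref{lem:goodtime} applies. As $f(\pi)=3$, it also shows that the energy on the preimage of a small ball around $p$ tends to zero uniformly in $t$. This contradicts \eqref{eq.atp}.
\end{proof}

\subsection{Non-degenerate minimal spheres}

Let $\Sigma$ be as in Theorem \ref{thm:iff}, with a fixed orientation. If $\Sigma$ is unstable, we have to select initial data that lose little energy. For this we use a minimax property due to White \cite{Wh}, extended to flat neighbourhoods by Inauen and Marchese \cite{IM}. We include their penalisation argument, which goes back to \cite{CL}, for the version we need. The results on currents and varifolds that it uses can be found in \cite{Si}.

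Let $X_1,\dots,X_k$ be an $L^2$-orthonormal system of eigensections of the Jacobi operator spanning the negative eigenspaces of the second variation $\mathcal Q$ of the area of $\Sigma$. Choose smooth functions $f_j$ on $N$ with $f_j=0$ and $\nabla f_j=X_j$ along $\Sigma$. Choose also a smooth two-form $\theta$ on $N$ of comass at most one that restricts to the area form of $\Sigma$. For an integral two-cycle $Z$ in $N$, let $\Mass(Z)$ be its mass, let $d(Z)$ be its flat distance from $\Sigma$, and put
\[
\Pi(Z)=\big(Z(f_1\theta),\dots,Z(f_k\theta)\big)\in\R^k .
\]

\begin{lemma}\label{lem:minimax}
There are $\delta,\eps>0$ such that every integral two-cycle $Z$ with $\Pi(Z)=0$ satisfies $\Mass(Z)\geq E_N$ if $d(Z)\leq\delta$, and $\Mass(Z)\geq E_N+\eps$ if $d(Z)=\delta$.
\end{lemma}

\begin{proof}
If $Z$ is the graph of a $C^1$-small normal field $X$, then
\begin{equation}\label{eq.expansion}
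\Mass(Z)=E_N+\tfrac12\mathcal Q(X)+O\big(\|X\|_{C^1}\|X\|_{W^{1,2}}^2\big),\qquad\Pi_j(Z)=\langle X,X_j\rangle_{L^2}+O\big(\|X\|^2_{W^{1,2}}\big).
\end{equation}
Since $\mathcal Q$ has no kernel, we can fix $\lambda$ so large that $F=\Mass+\lambda|\Pi|^2$ is greater than $E_N$ on all sufficiently $C^1$-small graphs other than $\Sigma$. We claim that there is $\delta>0$ such that $F(Z)>E_N$ whenever $0<d(Z)\leq\delta$. The lemma then follows from the Federer--Fleming compactness theorem and the lower semicontinuity of mass.

If the claim fails, there are cycles $Z_i$ with $F(Z_i)\leq E_N$ and $0<d_i:=d(Z_i)\to0$. There is $C_0>0$ such that every cycle satisfies $\Mass(Z)\geq Z(\theta)\geq E_N-C_0d(Z)$. Let $R_i$ minimise $F+2C_0|d-d_i|$ among all integral two-cycles. Comparison with $Z_i$ gives $F(R_i)\leq E_N$ and $2|d(R_i)-d_i|\leq d(R_i)$. Thus $R_i\neq\Sigma$ and $R_i\to\Sigma$, and $\Mass(R_i)\to E_N$ by lower semicontinuity.

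On sets of bounded mass, the functional minimised by $R_i$ differs from $\Mass$ by a function that is uniformly Lipschitz in the flat norm. Flowing along a vector field $Y$ for time $s$ moves $R_i$ by at most $|s|\int|Y|\,d\|R_i\|+o(s)$ in this norm. Hence the $R_i$ have uniformly bounded generalised mean curvature. By the monotonicity formula and Allard's regularity theorem, $R_i$ is for large $i$ the graph of a normal field tending to zero in $C^1$. This contradicts the choice of $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
If $\alpha E_N\geq2\pi$, all solutions are global by Theorem \ref{thm:blow-up}. Let $\alpha E_N<2\pi$, fix $T>0$, and suppose that all solutions of unit area are smooth on $[0,T]$. Choose a point $p\in N$ that lies on no harmonic sphere of energy $E_N$.

\medskip\noindent
\textbf{Selection of the initial data.} Let $\Sigma_\xi$ be the normal graph of $\sum_j\xi_jX_j$, for $\xi$ in a small closed ball $\Xi\subset\R^k$ around the origin. By \eqref{eq.expansion} we can assume that $\Mass(\Sigma_\xi)<E_N$ for $\xi\neq0$, that $d(\Sigma_\xi)<\delta$, and that $\xi\mapsto\Pi(\Sigma_\xi)$ has degree one with respect to $0$. Uniformising with three points fixed, we obtain a continuous family of oriented conformal parametrisations $\omega_\xi$ of $\Sigma_\xi$. They satisfy $E(\omega_\xi)=\Mass(\Sigma_\xi)$.

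Apply Lemma \ref{lem:data} to this family and the point $p$, and run the flow. The cycles $Z_{\xi,t}=\phi_{i,\xi}(t)_\#[M]$ depend continuously on $(\xi,t)$ in the flat norm. They satisfy $Z_{\xi,0}=\Sigma_\xi$ and
\[
\Mass(Z_{\xi,t})\leq E(\phi_{i,\xi}(t))\leq E(\phi_{i,\xi}(0)).
\]
For large $i$ the right hand side is less than $E_N+\eps$ on $\Xi$, and less than $E_N$ on $\partial\Xi$. By Lemma \ref{lem:minimax}, the map $(\xi,t)\mapsto\Pi(Z_{\xi,t})$ therefore has no zero on the relative boundary of the relatively open set
\[
O=\{(\xi,t)\mid\xi\in\Xi\setminus\partial\Xi,\ d(Z_{\xi,t})<\delta\}\subset\R^k\times[0,T].
\]
By homotopy invariance of the degree, it has a zero $(\xi_i,T)\in O$. (If $k=0$, this just says that $O$ is non-empty, open and closed in $[0,T]$.) Using Lemma \ref{lem:minimax} again, we get
\[
E_N\leq E(\phi_{i,\xi_i}(T))\leq E(\phi_{i,\xi_i}(0))\leq E_N+o(1).
\]
Thus Lemma \ref{lem:goodtime} applies. From now on $(g_i,\phi_i)$ denotes the solution at the time $t_i$ given by that lemma. Note that $K\geq S/2\geq-b/2$.

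\medskip\noindent
\textbf{Concentration of energy.} We argue as in Struwe \cite{St}. The bound $\I\geq c$ gives the Sobolev inequality $\|f\|_{L^2}\leq C\|f\|_{W^{1,1}}$. For $r\in(0,1)$, volume comparison allows us to cover $M$ by balls of radius $r/2$ whose doubles have bounded overlap. We apply the Sobolev inequality to $e$ times a cut-off function on each of the doubled balls and sum up. This gives
\[
\int_Me^2d\mu\leq C\sup_{x\in M}E(\phi_i;B_r(x))\int_M\big(|\nabla^2\phi_i|^2+r^{-2}e\big)d\mu .
\]
The Bochner formula for the components of $\phi_i:M\to\R^n$ yields
\[
\int_M|\nabla^2\phi_i|^2d\mu\leq\int_M|\Delta\phi_i|^2d\mu+bE(\phi_i)\leq C+C\int_Me^2d\mu .
\]
Hence there is $\eta>0$, independent of $r$ and $i$, such that $\sup_xE(\phi_i;B_r(x))\leq\eta$ implies $\|\Delta\phi_i\|_{L^2}\leq C(r)$. In that case
\[
2E(\phi_i)=\int_M\langle p-\phi_i,\Delta\phi_i\rangle\,d\mu\leq C(r)\|\phi_i-p\|_{L^2},
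\]
which is impossible for fixed $r$ and large $i$. Consequently there are $x_i\in M$ and $r_i\to0$ with $E(\phi_i;B_{r_i}(x_i))\geq\eta$.

\medskip\noindent
\textbf{Conformal coordinates.} There is $s>0$, independent of $i$, such that $B_s(x_i)$ lies in a smooth closed disc $\Omega_i\subset M$. If $M$ is a sphere, it suffices that $B_s(x_i)$ is not dense, and this follows from the bound $|B_r|\leq Cr^2$ for $r\leq1$. Otherwise take $5s\leq\min\{c,1\}$ and a smooth connected domain $W$ with $B_s(x_i)\subset W\subset B_{2s}(x_i)$. Each loop in $W$ is homotopic in $M$ to a product of loops shorter than $5s\leq\sys$, and so is contractible in $M$. In particular every boundary curve of $W$ bounds a disc. One of these discs contains $W$, since otherwise $M$ would be obtained by capping off $W$ and would be simply connected.

Identify $\Omega_i$ conformally with $\overline\D$, sending $x_i$ to $0$. As $|B_r|\leq Cr^2$, the logarithmic cut-off function which is one on $B_{r_i}(x_i)$ and zero outside $B_s(x_i)$ has Dirichlet energy at most $C/\log(s/r_i)\to0$. By Gr\"otzsch's theorem, a continuum in $\D$ joining $0$ to the circle of radius $\rho$ has capacity bounded below in terms of $\rho$. Hence $B_{r_i}(x_i)\subset\D_{\rho_i}$ for some $\rho_i\to0$.

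\medskip\noindent
\textbf{Conclusion.} Since $D\to0$, Lemma \ref{lem:bubble} applies on $\Omega_i$. Along a subsequence it gives a harmonic sphere $\psi$ with $E_N\leq E(\psi)\leq\lim E(\phi_i)=E_N$. By the choice of $p$, the image of $\psi$ misses some ball $\B_{2\rho}(p)$. Fatou's lemma then shows that
\[
\liminf_{i\to\infty}E\big(\phi_i;M\setminus\phi_i^{-1}(\B_\rho(p))\big)\geq E_N .
\]
The energy on $\phi_i^{-1}(\B_\rho(p))$ therefore tends to zero, contradicting \eqref{eq.atp}.
\end{proof}

\end{document}
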